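# A short derivation of quantum Boltzmann fluctuation dynamics near a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hott proved that the fluctuations around a Bose–Einstein condensate obey a cubic quantum Boltzmann equation once the Bogoliubov evolution is removed. We give a short, self-contained proof of both of their main theorems. It uses no Gronwall argument and no propagation of high moments under the full dynamics. The errors are polynomial in time and volume. On a fixed torus, the result therefore extends from polylogarithmic times to times of order $N^{2/5}$.

## 1. Introduction

Chen and Hott [1] study a Bose gas on a torus of volume $V$, with coupling $\lambda/N$. The gas consists of a condensate of density $N$ and a thermal cloud of density of order one. At times $t\sim\lambda^{-2}$ they derive effective equations for the condensate correction, the density of the cloud and its pair correlation. Their Theorem 2.1 treats a fixed torus, and their Theorem 2.2 a growing one.

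Their sequel [2] renormalizes the Bogoliubov dynamics and extends the time of validity from $(\log N/\log\log N)^2$ to $(\log N)^2$. These are the only derivations I know. Both propagate high moments of the number of excitations under the full dynamics, following Rodnianski and Schlein [3]. This takes a long induction and costs a factor $e^{CV\lambda t}$.

**What is new.** We prove Theorems 2.1 and 2.2 of [1] under the same hypotheses, with three simplifications.

1. *Moment propagation is removed.* We expand the state vector to eighth order, so that unitarity alone bounds the remainder. This remainder is small enough that the unbounded observables can be controlled by the conserved total particle number.
2. *The collision terms come from one cubic vertex.* A single observation about this vertex replaces the case-by-case integrability analysis.
3. *The energy shell is treated by a one-dimensional change of variables.* This replaces the level-set analysis of [1, Appendix C].

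The logarithmic restrictions on the parameters are thereby replaced by the single condition $V^8\le N\lambda^5$.

**Credit.** Expanding the state around the Bogoliubov dynamics goes back to Hepp [4] and Ginibre and Velo [5]; see also [6]. The crude bound by the total particle number is a step in [3]. Benedikter, Boccato and Morellini [7] recently used stationarity of the condensate to avoid Gronwall's lemma in the leading-order norm approximation. Their result does not concern collision terms. The use of Poisson summation is taken from [1].

**Standard facts used.** We use Wick's rule, Poisson summation, and the embedding $W^{3,1}\subset C$ on a unit cube of $\mathbb R^3$. We also use the following fact [8]. If $h$ is self-adjoint, then $d\Gamma(h)$ plus a symmetric pairing term with Hilbert–Schmidt kernel is essentially self-adjoint on the finite-particle vectors in $\operatorname{Dom}d\Gamma(h)$. Its unitary group acts on the fields by solving the linear Heisenberg equations. No result of [1] or [2] is used.

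## 2. The theorem

### 2.1 The model

Let $L\ge1$, $V=L^3$, $\Lambda^*=(2\pi/L)\mathbb Z^3$ and $E(p)=|p|^2/2$. Write $\int dp=V^{-1}\sum_{p\in\Lambda^*}$ and $\delta(p)=V\delta_{p,0}$. The fields satisfy $[a_p,a_q^*]=\delta(p-q)$, and $\mathcal N=\int a_p^*a_p\,dp$.

Let $\hat v\ge0$ be even, with $\hat v(0)=0$. The Hamiltonian is $H_N=\int E\,a_p^*a_p+\frac\lambda NH_4$, where

$$H_4=\tfrac12\int\delta(p_1+p_2-p_3-p_4)\,\hat v(p_1-p_3)\,a_{p_1}^*a_{p_2}^*a_{p_3}a_{p_4}.$$

The Weyl operator $W=e^{\sqrt N(a_0^*-a_0)}$ shifts $a_p$ by $\sqrt N\delta(p)$. Hence

$$H:=W^*H_NW=H_2+\frac{\lambda}{\sqrt N}H_3+\frac\lambda NH_4,\tag{1}$$

$$H_2=\int(E+\lambda\hat v)\,a_p^*a_p+\frac\lambda2\int\hat v\,(a_p^*a_{-p}^*+a_pa_{-p}),$$

$$H_3=\int\delta(k_1+k_2+k_3)\,\hat v(k_2)\,a_{k_1}^*(a_{k_2}^*+a_{-k_2})\,a_{-k_3}.$$

The initial state $\nu_0$ is quasifree, with density matrix proportional to $\exp(-\int K(p)a_p^*a_p)$ and density $f_0=(e^K-1)^{-1}$. Put $U(t)=e^{itH_2}e^{-itH}$ and $\nu_t(A)=\nu_0(U(t)^*AU(t))$. With $t=T/\lambda^2$, define

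$$\Psi_T=\frac{\nu_t(a_0)}V,\qquad F_T(p)=\frac{\nu_t(a_p^*a_p)-|\nu_t(a_p)|^2}V,\qquad G_T(p)=\frac{\nu_t(a_pa_{-p})-\nu_t(a_p)\nu_t(a_{-p})}V.$$

Let $g=\hat v/E$. There are two sets of hypotheses.

**(D)** The functions $f_0,\hat v,g$ have finite norm $\|\cdot\|_*=\|\cdot\|_1+\|\cdot\|_\infty$ on $\Lambda^*$.

**(C)** They are defined on $\mathbb R^3$ and, for some integer $m\ge8$, lie in the space $X$ with norm
$$\|\varphi\|_X=\sum_{j=0}^m\|\langle p\rangle^{m-j}\nabla^j\varphi\|_{L^1(\mathbb R^3)}.$$

In [1] these norms are imposed on $(1+|p|^{-2})\hat v=\hat v+g/2$. This is equivalent, since multiplication by $|p|^2/(1+|p|^2)$ and by $2/(1+|p|^2)$ gives back $\hat v$ and $g$.

Write $A(s)=e^{isH_2}Ae^{-isH_2}$. The linear Heisenberg equations give

$$a_p^*(s)=u_s(p)a_p^*+w_s(p)a_{-p},\qquad u_s=e^{is\Omega}+i\lambda^2b_2\sin s\Omega,\qquad w_s=i\lambda b_1\sin s\Omega,\tag{2}$$

where

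$$\kappa=\sqrt{1+2\lambda g},\qquad\Omega=E\kappa,\qquad b_1=\frac g\kappa,\qquad b_2=\frac{g^2}{\kappa(\kappa+1+\lambda g)}.$$

The value of $g(0)$ is irrelevant, because $\Omega(0)=0$.

### 2.2 The effective operators

Fix a test function $J$ and a real density $h$. Write $J^e(p)=J(p)+J(-p)$, and likewise $h^e$.

**Collision kernels.** For $\xi=(\sigma,p)$ with $\sigma=\pm$, let $\bar\xi=(-\sigma,p)$ and define

| | $a_\xi$ | $n(\xi)$ | $\alpha_s(\xi)$ | $\beta_s(\xi)$ |
|---|---|---|---|---|
| $\sigma=+$ | $a_p^*$ | $h(p)$ | $u_s(p)$ | $\bar w_s(p)$ |
| $\sigma=-$ | $a_p$ | $1+h(p)$ | $w_s(p)$ | $\bar u_s(p)$ |

Put $\gamma_s=\hat v\,(\alpha_s+\beta_s)$. For $\boldsymbol\xi=(\xi_1,\xi_2,\xi_3)$, let $\int d\boldsymbol\xi$ denote summation over the signs and integration against $\delta(\sum\sigma_ip_i)\,dp_1dp_2dp_3$. By (2),

$$H_3(s)=\int d\boldsymbol\xi\;\alpha_s(\xi_1)\gamma_s(\xi_2)\beta_s(\xi_3)\,a_{\xi_1}a_{\xi_2}a_{\xi_3}.\tag{3}$$

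Define the symmetric functions

$$M_s(\boldsymbol\xi)=\sum_{\pi\in S_3}\alpha_s(\xi_{\pi1})\gamma_s(\xi_{\pi2})\beta_s(\xi_{\pi3}),\qquad\Gamma_s(\boldsymbol\xi)=\overline{M_s(\boldsymbol\xi)}\Big(\prod_in(\bar\xi_i)-\prod_in(\xi_i)\Big),$$

and the kernels

$$K_F(s,s';h)=\tfrac12\int d\boldsymbol\xi\;\sigma_1J(p_1)\,M_s(\boldsymbol\xi)\,\Gamma_{s'}(\boldsymbol\xi),$$

$$K_G(s,s';h)=\tfrac12\int d\boldsymbol\xi\;1_{\sigma_1=+}\,J^e(p_1)\,M_s(\boldsymbol\xi)\,\Gamma_{s'}\big((-,-p_1),\xi_2,\xi_3\big).$$

Sorting by the powers of $\lambda$ displayed in (2), with $\Omega,b_1,b_2$ held fixed, gives a finite sum $K_F=\sum_j\lambda^jK_F^{(j)}$.

**Absorption kernels.** Put

$$\rho_s(p)=|u_s|^2h(p)+|w_s|^2(1+h(-p)),\qquad\mu_s=\bar u_s\bar w_s(1+h^e),\qquad\ell_s=\int\hat v\,(\rho_s+\mu_s).$$

With $I[y]=\int J^e(1+h^e)\,y$, define

$$A_4(s;h)=-i\,I\big[(\hat v*\rho_s)u_s\bar w_s+\tfrac12(\hat v*\mu_s)u_s^2+\tfrac12(\hat v*\bar\mu_s)\bar w_s^2\big],$$

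$$A_3(s,s';h)=-I\big[\hat v\,(u_s+\bar w_s)(\ell_{s'}u_s-\bar\ell_{s'}\bar w_s)\big].$$

**Time integrals.** Write $\iint=\int_0^tds\int_0^sds'$. For a family $h=(h_S)_{0\le S\le T}$, set

$$\mathcal P(h)=\int_0^TdS\int\hat v\,h_S,\qquad\mathcal Q^{(j)}(h)=\lambda^2\iint K_F^{(j)}(s,s';h_{\lambda^2s'}),$$

$$\mathcal G(h)=\lambda\int_0^tA_4(s;h_{\lambda^2s})\,ds+\lambda^2\iint(A_3+K_G)(s,s';h_{\lambda^2s'}).$$

The term $\mathcal Q^{(0)}$ is the mollified Boltzmann operator. To see this, let subscripts $1,2,3$ denote evaluation at $p,q,p+q$, and put

$$\Delta=\Omega_1+\Omega_2-\Omega_3,$$
$$\mathsf H_h=(\hat v_1+\hat v_2)^2(J_1+J_2-J_3)\big[(1+h_1)(1+h_2)h_3-h_1h_2(1+h_3)\big].$$

At order $\lambda^0$, the vertex $M_s$ vanishes for equal signs and equals $(\hat v_1+\hat v_2)e^{is\Delta}$ for the signs $(+,+,-)$. Replace $\sigma_1J(p_1)$ by $\frac13\sum\sigma_iJ(p_i)$ and sum over the six mixed sign patterns. This gives $K_F^{(0)}=\int\cos((s-s')\Delta)\,\mathsf H_h\,dp\,dq$, so

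$$\mathcal Q^{(0)}(h)=\int_0^TdS\int dp\,dq\;\frac{\sin(\Delta(T-S)/\lambda^2)}{\Delta}\,\mathsf H_{h_S}.\tag{4}$$

A subscript $c$ means that each $\int dp$ is replaced by $(2\pi)^{-3}\int_{\mathbb R^3}dp$. Since $E_1+E_2-E_3=-p\cdot q$, the energy-conserving Boltzmann operator is

$$Q(h)=\frac{\pi}{(2\pi)^6}\int_{\mathbb R^6}\delta(E_1+E_2-E_3)\,\mathsf H_h=\frac{\pi}{(2\pi)^6}\int_{\mathbb R^3}\frac{dp}{|p|}\int_{p^\perp}\mathsf H_h(p,y)\,dy.$$

In continuum expressions, $F_S$ means $f_0$ plus the extension of $F_S-f_0$ that is constant on lattice cells.

### 2.3 Statement

**Theorem.** *Let $T>0$ and $0<\lambda\le1\le L$, and suppose that $V^8\le N\lambda^5$. Put $\eta=V^2/(\lambda\sqrt N)$.*

**(a)** *Under (D),*

$$\Big|\Psi_T+\frac{i\,\mathcal P(F)}{\lambda\sqrt N}\Big|\le\frac C{\sqrt N},$$
$$\Big|\int J(F_T-F_0)-\frac1N\sum_{j=0}^2\lambda^j\mathcal Q^{(j)}(F)\Big|\le\frac{C\lambda}N\|J\|_\infty,$$
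$$\Big|\int JG_T-\frac{\mathcal G(F)}N\Big|\le C\eta^4\big(\|J\|_2+\|J\|_\infty\big).$$

**(b)** *Under (C), with $\theta=\lambda\log(2/\lambda)+\lambda^{-2}(\lambda^2L)^{-m}$,*

$$\Big|\Psi_T+\frac{i\,\mathcal P_c(F)}{\lambda\sqrt N}\Big|\le\frac{C\theta}{\lambda\sqrt N},$$
$$\Big|\int J(F_T-F_0)-\frac{\mathcal Q_c^{(0)}(F)}N\Big|\le\frac{C\theta}N\|J\|_{W^{m,\infty}},$$
$$\Big|\int JG_T-\frac{\mathcal G_c(F)}N\Big|\le\frac{C\theta}N\|J\|_X.$$

*The middle estimate also holds with $TQ(f_0)$ in place of $\mathcal Q_c^{(0)}(F)$.*

*The constants depend only on $T$, on $m$, and on the norms in the hypothesis.*

### 2.4 How this gives the theorems of [1]

In Theorem 2.1 of [1], $L$ is fixed and $\lambda=\log\log N/\log N$. Our condition holds for $N\ge N_0(L)$. The three errors claimed there are $N^{-1/2}$, $\lambda/N$ and $N^{-3/2}\lambda^{-4}$. Part (a) gives the first two and improves the third to $N^{-2}\lambda^{-4}$.

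In Theorem 2.2, one has $r>6$, $m=2\lfloor r/2\rfloor+2$ and $L=\lambda^{-2-2/r-\varepsilon}$, and $\lambda$ is a power of $\log\log N/\log N$. Our condition holds for $N\ge N_0(r,\varepsilon)$. The claim there is (b), with $\lambda^{C_1}$ in place of $\theta$ for some $C_1(r,\varepsilon)>0$. Since $m>r$, we have $\theta\le C\lambda^{\min(1/2,\,r\varepsilon)}$.

Two points in those statements need a reading.

- **The lengthy kernels.** The operators $q^{(1)},q^{(2)},\mathcal A,\mathcal Q_G$ of [1] are defined as sums of specified Wick contractions in the proof of its Proposition 5.2. Section 4 below evaluates exactly these contractions. Thus $\mathcal Q^{(j)}$ is the time integral of $q^{(j)}$, and $\mathcal G=\mathcal A+\mathcal Q_G$. We follow these definitions because the expanded formulas in [1, §5.1.1] contain misprints. For example, the last summand of $\mathrm{bol}^{(2,2)}$ does not contain $J$.
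- **The extension of $F_S$ off the lattice.** This is not specified in [1]. One could also extend $F_S$ itself as a step function. By (10) and (13) below, this only adds $\lambda^{-2}L^{-1}=\lambda^{2/r+\varepsilon}$ to $\theta$.

## 3. Expansion of the dynamics

Assume (D) until Section 5. The condition of the theorem says that $\eta^4\le\lambda/N$. Hence $N\ge1$ and

$$N^{-1/2}\le\eta\le N^{-1/4},\qquad V\eta^2\le1.\tag{5}$$

Let $B_F[J]=\int J\,a_p^*a_p$ and $B_G[J]=\int J\,a_pa_{-p}$. By linearity we assume $\|J\|_\infty\le1$, and for $B_G$ also $\|J\|_2\le1$.

Write $\nu_0(A)=\langle\psi_0,A\psi_0\rangle$. Here $\psi_0$ is the square root of the density matrix, a unit vector in the Hilbert–Schmidt class, on which operators act from the left. Put $D=\mathcal N+V$ and $\mathcal D=\bigcap_k\operatorname{Dom}D^k$.

**Lemma 1.** *For integers $k\ge0$ and $\psi\in\mathcal D$, uniformly in $s\in\mathbb R$:*

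1. $\|D^kA\psi\|\le C_k\|D^{k+1}\psi\|$ *for $A=a_0,B_F,B_G$ and their adjoints;*
2. $\|D^kH_j(s)\psi\|\le C_k\|D^{k+2}\psi\|$ *for $j=3,4$;*
3. $\|D^k\psi_0\|\le C_kV^k$;
4. $\|DU(s)\psi_0\|\le CNV$.

*Proof.* 1. These operators shift the particle number by a fixed amount, at most two. So it suffices to bound them by $C(n+V)$ on the $n$-particle sector. There $\|a_0\|\le\sqrt{nV}$ and $\|B_F\|\le n$. Moreover $\|a_p^*\phi\|^2=\|a_p\phi\|^2+V\|\phi\|^2$. For unit vectors $\phi,\psi$ with $n-2$ and $n$ particles, Cauchy–Schwarz therefore gives

$$|\langle\phi,B_G\psi\rangle|\le\int|J|\,\|a_p^*\phi\|\,\|a_{-p}\psi\|\le\big(n\|J\|_\infty^2+V\|J\|_2^2\big)^{1/2}n^{1/2}.$$

2. On the $n$-particle sector, $H_4=\sum_{i<j}v(x_i-x_j)$ has norm at most $\|\hat v\|_1n^2$. The operator $H_3$ is $\int a_x^*\,a(v(x-\cdot))\,a_x\,dx$ plus its adjoint, and this integral has norm at most $\|\hat v\|_2n^{3/2}$. This proves the case $s=0$. By (2),

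$$D(s)=B_F\big[|u_s|^2+|w_s|^2\big]+B_G[\bar u_sw_s]+B_G[\bar u_sw_s]^*+V(1+\|w_s\|_2^2)$$

on $\mathcal D$. We have $\|u_s\|_\infty+\|w_s\|_*\le C$, so $D(s)$ preserves $\mathcal D$ and satisfies the bound in part 1. Thus $e^{-isH_2}$ preserves $\mathcal D$, and

$$\|D^ke^{-isH_2}\psi\|=\|D(s)^k\psi\|\le C_k\|D^k\psi\|.\tag{6}$$

This gives part 2 for all $s$.

3. Under $\nu_0$ the occupation numbers are independent geometric variables with means $f_0(p)$. Choose $c>0$ with $(e^c-1)\|f_0\|_\infty\le\frac12$. Then

$$\nu_0(e^{c\mathcal N/V})=\prod_p\big(1-(e^{c/V}-1)f_0(p)\big)^{-1}\le\exp\big(2(e^{c/V}-1)V\|f_0\|_1\big)\le C.$$

4. The total particle number $\mathcal N'=W^*\mathcal NW=\mathcal N+\sqrt N(a_0+a_0^*)+NV$ commutes with $H$. Since $2\sqrt{NV(n+1)}\le\frac12(n+1)+2NV$,

$$\|(\mathcal N'-\mathcal N)\psi\|\le\tfrac12\|\mathcal N\psi\|+4NV\|\psi\|.$$

Therefore $\frac12\|\mathcal Ne^{-isH}\psi_0\|\le\|\mathcal N'\psi_0\|+4NV\le CNV$. Now apply (6). ∎

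**Proposition 2.** *For $0\le t\le T/\lambda^2$ and $B\in\{B_F,B_G\}$,*

$$\nu_t(a_0)=-\frac{i\lambda}{\sqrt N}\int_0^t\nu_0([a_0,H_3(s)])\,ds+O(V\eta^3),$$

$$\nu_t(B)=\nu_0(B)-\frac{i\lambda}N\int_0^t\nu_0([B,H_4(s)])\,ds-\frac{\lambda^2}N\iint\nu_0\big([[B,H_3(s)],H_3(s')]\big)+O(V\eta^4).$$

*Proof.* Let $H_I=H-H_2$ and $U(t,s)=U(t)U(s)^*$. Duhamel's formula reads

$$U(t,s)=1-i\int_s^tU(t,s')H_I(s')\,ds'\qquad\text{on }\mathcal D.\tag{7}$$

To justify it, note that $\mathcal D\cap\operatorname{Dom}H_2=\mathcal D\cap\operatorname{Dom}d\Gamma(E)$ is invariant under $e^{-isH_2}$ and lies in $\operatorname{Dom}H$. On this space (7) follows by differentiation in $s$. It extends to $\mathcal D$ by density and Lemma 1.

Iterate (7) eight times. Then $\psi:=U(t)\psi_0$ equals

$$\phi:=\sum_{j=0}^7(-i)^j\int_{t\ge s_1\ge\dots\ge s_j\ge0}H_I(s_1)\cdots H_I(s_j)\psi_0$$

plus the integral of $U(t,s_1)H_I(s_1)\cdots H_I(s_8)\psi_0$.

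Split each $H_I$ as in (1), and give weight $1$ to $H_3$ and weight $2$ to $H_4$. By Lemma 1 and (5), a term of $\phi$ with $a$ cubic and $b$ quartic factors satisfies

$$\|D^k(\text{term})\|\le C_k(\lambda tV^2)^{a+b}N^{-a/2-b}V^k\le C_k\eta^{a+2b}V^k.\tag{8}$$

Since $U(t,s_1)$ is unitary, the same bound with $k=0$ applies to the remainder. So $\|\psi-\phi\|\le C\eta^8$. For $A\in\{a_0,B\}$, parts 1 and 4 of Lemma 1 now give

$$|\langle\psi,A\psi\rangle-\langle\phi,A\phi\rangle|\le\|\psi-\phi\|\,\big(\|A\psi\|+\|A^*\phi\|\big)\le C\eta^8NV\le CV\eta^4.$$

Expand the finite sum $\langle\phi,A\phi\rangle$. By (8), its terms of total weight $d$ are $O(V\eta^d)$. The state $\nu_0$ vanishes on odd polynomials in the fields. So only odd weights occur for $a_0$, and only even weights for $B$. The terms of weight at most two are the ones displayed. ∎

## 4. The main terms and the proof of (a)

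Call $\hat v$, $b_1$, $b_2$ and $h(\pm\,\cdot)$ the *decaying factors*. An *elementary integral* is

$$\int dk_1dk_2\;J(\pm k_l)\prod_{i=1}^3e^{i\tau_i\Omega(k_i)}P_i(k_i),\qquad k_1+k_2+k_3=0,\tag{9}$$

where $l\in\{1,2,3\}$, $|\tau_i|\le2t$, and each $P_i$ is a product of decaying factors. We require **at least two of the three products to be nonempty**.

**Lemma 3.** *Each of $K_F^{(j)},K_G,A_3,A_4$ is a linear combination of elementary integrals. The coefficients, the number of terms and the number of factors are bounded by absolute constants. The times enter only through the $\tau_i$, and for $K_F^{(j)}$ one has $\tau_i=\pm s\pm s'$.*

*Proof.* Multiply out and write the sines as exponentials. It remains to find two decaying factors at different momenta.

In $A_3$ they are the two copies of $\hat v$. In $A_4$ one is $\hat v(p-k)$, and every monomial of $\rho_s(k)$ or $\mu_s(k)$ supplies another.

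For $K_F$ and $K_G$, put $k_i=\sigma_ip_i$ and look only at $\Gamma_{s'}$. The leg carrying $\gamma$ has a factor $\hat v$. In the term with $\prod n(\xi_i)$, the leg carrying $\alpha$ contributes $\bar uh$ or $\bar w(1+h)$. In the term with $\prod n(\bar\xi_i)$, the leg carrying $\beta$ contributes $w(1+h)$ or $uh$. Each of these has a factor $h$ or $b_1$. ∎

Any two of the $k_i$ can serve as integration variables. Bound two decaying factors at different momenta in $L^1$, and all other factors in $L^\infty$. For $\mathcal R\in\{\mathcal Q^{(j)},\mathcal G\}$ and families $h,h'$ bounded in $\|\cdot\|_*$, multilinearity gives

$$|\mathcal R(h)|\le C\lambda^{-2},\qquad|\mathcal R(h)-\mathcal R(h')|\le C\lambda^{-2}\sup_S\|h_S-h'_S\|_*.\tag{10}$$

Under (C) the same holds for $\mathcal R_c$, with norms on $\mathbb R^3$.

**Proposition 4.** *With $t=T/\lambda^2$ and $h=f_0$,*

$$\Psi_T=-\frac{i\lambda}{\sqrt N}\int_0^t\ell_s\,ds+O(\eta^3),$$
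$$\int J(F_T-f_0)=\frac1N\sum_j\lambda^j\mathcal Q^{(j)}(f_0)+O(\eta^4),\qquad\int JG_T=\frac{\mathcal G(f_0)}N+O(\eta^4).$$

*The errors are uniform when $T$ is replaced by any $S\le T$.*

*Proof.* We evaluate Proposition 2 by Wick's rule. The only nonzero pairings are $\nu_0(a_\xi a_{\bar\xi})=Vn(\xi)$. One may first restrict all fields to a ball of momenta. The restricted operators obey the same bounds and converge strongly on $\mathcal D$, and the resulting sums converge absolutely by Lemma 3.

*The condensate.* Let $R=[a_0,H_3]=\int\hat v\,(a_p^*a_p+a_pa_{-p})$. By (2),

$$\nu_0(a_p^*(s)a_p(s))=V\rho_s(p),\qquad\nu_0(a_p(s)a_{-p}(s))=V\mu_s(p).$$

So $\nu_0(R(s))=V\ell_s$, which proves the first formula. Call its main term $\Psi^{(1)}$. It is $O(\eta)$.

*Commutators with $B$.* We have $\nu_0([B_F,Y])=0$ for every $Y$, because $B_F$ commutes with the density matrix. If $Y$ is quadratic with $a^*a^*$-part $\int y\,a_p^*a_{-p}^*$, Wick's rule gives

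$$\nu_0([B_G,Y])=V\,I[y].\tag{11}$$

The $a^*a^*$-coefficients of $a_p^*(s)a_p(s)$, $a_p^*(s)a_{-p}^*(s)$ and $a_p(s)a_{-p}(s)$ are $u_s\bar w_s$, $u_s^2$ and $\bar w_s^2$.

*The quartic term.* In $\nu_0([B_G,H_4(s)])$, exactly two fields of $H_4(s)$ pair with each other. Since $\hat v(0)=0$, this replaces $H_4(s)$ by

$$\int(\hat v*\rho_s)\,a_p^*(s)a_p(s)+\Big(\tfrac12\int(\hat v*\mu_s)\,a_p^*(s)a_{-p}^*(s)+\text{h.c.}\Big).$$

By (11), $-i\nu_0([B_G,H_4(s)])=VA_4(s)$.

*The cubic terms with three connecting lines.* The operator $[B,H_3(s)]$ is cubic. It is obtained from (3) by the Leibniz rule and

$$[B_F,a_\xi]=\sigma J(p)\,a_\xi,\qquad[B_G,a_\xi]=1_{\sigma=+}J^e(p)\,a_{-p}.$$

A pairing joins it to $H_3(s')$ by either three lines or one. Note that $M_{s'}(\bar\xi_1,\bar\xi_2,\bar\xi_3)=\overline{M_{s'}(\boldsymbol\xi)}$. Hence, when $\sum\sigma_ip_i=0$, the three-line pairings in $-\nu_0([a_{\xi_1}a_{\xi_2}a_{\xi_3},H_3(s')])$ sum to $V\Gamma_{s'}(\boldsymbol\xi)$.

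By symmetry we may replace $\alpha\gamma\beta$ in (3) by $M_s/6$. The three Leibniz terms are then equal. So the three-line pairings in $-\nu_0([[B,H_3(s)],H_3(s')])$ sum to $VK_F$ or $VK_G$. These are the "Boltzmann contractions" of [1].

*The cubic terms with one connecting line.* Let $Z_s$ be the sum of the three self-contractions of $H_3(s)$. By momentum conservation it is linear in $a_0,a_0^*$. Also $[Y,Z_s]=\nu_0([Y,H_3(s)])$ for every linear $Y$. Therefore $Z_s=\ell_sa_0^*+\bar\ell_sa_0$. By the Jacobi identity, the one-line pairings sum to

$$-\nu_0\big([[B,H_3(s)],Z_{s'}]\big)=-\nu_0\big([B,\ \ell_{s'}R(s)^*-\bar\ell_{s'}R(s)]\big)-[[B,Z_{s'}],Z_s].$$

The first term is the "pair absorption contraction". It is $0$ for $B_F$ and, by (11), $VA_3(s,s')$ for $B_G$.

The second term is the "condensate contraction". It equals $2VJ(0)\operatorname{Re}(\ell_s\bar\ell_{s'})$ for $B_F$ and $-2VJ(0)\ell_s\ell_{s'}$ for $B_G$. It therefore contributes $J(0)|\Psi^{(1)}|^2$, respectively $J(0)(\Psi^{(1)})^2$, to $\nu_t(B)/V$.

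By translation invariance, $\nu_t(a_p)=0$ for $p\ne0$. So the centering in $F_T$ and $G_T$ subtracts $J(0)|\Psi_T|^2$ and $J(0)\Psi_T^2$. This cancels the condensate contraction up to $O(\eta\cdot\eta^3)$. ∎

**Proof of (a).** Take $J=\operatorname{sgn}(F_S-f_0)$ in Proposition 4. By (10), $\|F_S-f_0\|_1\le C\eta^2$ for all $S\le T$. On the lattice $\|\cdot\|_\infty\le V\|\cdot\|_1$, so $\|F_S-f_0\|_*\le CV\eta^2\le C$. Using (10) again,

$$\frac{|\mathcal R(F)-\mathcal R(f_0)|}N\le\frac{CV\eta^2}{N\lambda^2}\le C\eta^4,\qquad\frac{|\mathcal P(F)-\mathcal P(f_0)|}{\lambda\sqrt N}\le C\eta^3.\tag{12}$$

By (2), $\ell_s=\int\hat vf_0+O(\lambda)$, so $\Psi^{(1)}=-i\mathcal P(f_0)/(\lambda\sqrt N)+O(N^{-1/2})$. By (10), $\lambda^j\mathcal Q^{(j)}(f_0)=O(\lambda)$ for $j\ge3$.

Insert these estimates in Proposition 4. Since $\eta^3\le N^{-1/2}$ and $\eta^4\le\lambda/N$, part (a) follows. ∎

## 5. The continuum approximation

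Assume (C), and normalize the relevant norm of $J$ to one. The Sobolev embedding on unit cubes gives

$$|\nabla^j\varphi(p)|\le C\langle p\rangle^{-(m-3-j)}\|\varphi\|_X\qquad(j\le m-3).\tag{13}$$

In particular $|\varphi|+|\nabla\varphi|\le C\langle p\rangle^{-4}\|\varphi\|_X$, and derivatives of order at most $m/2$ are bounded. Thus (D), and the bounds on $J$ used above, hold uniformly in $L$.

Write $\Omega=E+\lambda\omega$, where $\omega=2\hat v/(1+\kappa)$. The functions $\omega,b_1,b_2,\hat vf_0$ are bounded in $X$, uniformly in $\lambda$. Indeed, each is a smooth function of $(\hat v,g,f_0)$ that vanishes at the origin. In each term of the chain rule, the highest derivative is estimated in weighted $L^1$. All other derivatives have order at most $m/2$ and are bounded.

**Lemma 5.** *For $\mathcal R\in\{\mathcal P,\mathcal Q^{(j)},\mathcal G\}$,*
$$|\mathcal R(f_0)-\mathcal R_c(f_0)|\le C\lambda^{-2}(\lambda^2L)^{-m}.$$

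*Proof.* For $\Phi\in W^{m,1}(\mathbb R^d)$ with $m>d$, Poisson summation gives

$$\Big|L^{-d}\sum_{k\in(2\pi/L)\mathbb Z^d}\Phi(k)-(2\pi)^{-d}\int_{\mathbb R^d}\Phi\Big|\le\sum_{x\in L\mathbb Z^d\setminus\{0\}}|\hat\Phi(x)|\le CL^{-m}\|\Phi\|_{W^{m,1}}.$$

With $d=3$ this settles $\mathcal P$. In the other cases the time integrals cost $C\lambda^{-2}$. So it suffices to show that the integrand of (9) has $W^{m,1}(\mathbb R^6)$ norm at most $C(1+t)^m$. By approximation, we may take all factors smooth.

A derivative of order at most $m$ of this integrand is bounded by a finite sum of terms

$$C(1+t)^m\langle(k_1,k_2)\rangle^{j_0}\prod_{a\ge1}|\nabla^{j_a}\varphi_a(\pm k_{i_a})|,\qquad\sum_{a\ge0}j_a\le m.$$

Here the $\varphi_a$ are $J$, the factors of the $P_i$, and possibly copies of $\omega$. At most one $j_a$ exceeds $m/2$.

Since two of the $P_i$ are nonempty, we can select two factors in $X$ at different momenta, including any factor in $X$ with $j_a>m/2$. All remaining factors are bounded. Use the two selected momenta $k_i,k_j$ as integration variables. We have $\langle(k_1,k_2)\rangle\le C\langle k_i\rangle\langle k_j\rangle$ and $j_0\le m-j_a$. So the integral is at most $C(1+t)^m$ times the product of the two $X$-norms. ∎

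**Lemma 6.** *We have $|\mathcal Q_c^{(0)}(f_0)-TQ(f_0)|\le C\lambda$, and $|\mathcal Q_c^{(j)}(f_0)|\le C\log(2/\lambda)$ for all $j$.*

*Proof.* Let $(k_1,k_2,k_3)=(p,q,-p-q)$ and

$$\mathsf w=\sum_{i<j}\langle k_i\rangle^{-4}\langle k_j\rangle^{-4}\in L^1(\mathbb R^6).$$

*The density of states.* Suppose $|\mathsf H|+|\nabla\mathsf H|\le C\mathsf w$. Fix $p\neq0$ and write $q=y-zp/|p|$ with $y\perp p$. Both $|q|$ and $|p+q|$ are at least $|y|$, and one of them is at least $|p|/2$. Hence, uniformly in $z$,

$$\mathsf w\le C\langle p\rangle^{-4}\langle y\rangle^{-4}.\tag{14}$$

In particular, $d_*:=\int_{\mathbb R^3}\frac{dp}{|p|}\int_{p^\perp}\mathsf H(p,y)\,dy$ satisfies $|d_*|\le C$.

Since $\omega$ is bounded in $C^2$,

$$\Delta=z|p|+O(\lambda),\qquad\partial_z\Delta=|p|+\lambda\frac p{|p|}\cdot\big(\nabla\omega(p+q)-\nabla\omega(q)\big)=|p|\,(1+O(\lambda)).$$

Let $\lambda\le\lambda_0$, where $\lambda_0>0$ is small in terms of the norms in (C). Then $z\mapsto\Delta$ is a diffeomorphism of $\mathbb R$. Its inverse satisfies $|z(e)|\le C(|e|+\lambda)/|p|$. The image of the measure $\mathsf H\,dp\,dq$ under $\Delta$ therefore has density

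$$d(e)=\int_{\mathbb R^3}dp\int_{p^\perp}dy\;\frac{\mathsf H}{\partial_z\Delta}\Big|_{z=z(e)}.$$

Apply (14) and the mean value theorem in $z$. Since $(|p|^{-1}+|p|^{-2})\langle p\rangle^{-4}$ is integrable on $\mathbb R^3$, we obtain

$$|d(e)|\le C,\qquad|d(e)-d_*|\le C\big(\lambda+\min(1,|e|)\big).\tag{15}$$

*The first claim.* Each monomial of $\mathsf H_{f_0}$ has decaying factors at two different momenta. By (13), we may take $\mathsf H=(2\pi)^{-6}\mathsf H_{f_0}$. Then $Q(f_0)=\pi d_*$, and (4) gives

$$\mathcal Q_c^{(0)}(f_0)=\lambda^2\int_{\mathbb R}\frac{1-\cos te}{e^2}\,d(e)\,de.$$

The kernel $(1-\cos te)/e^2$ has integral $\pi t$. By (15), the right side differs from $\pi Td_*$ by at most $C\lambda^2(\lambda t+\log(2+t))\le C\lambda$.

*The second claim.* Use Lemma 3 and integrate first over $s'$. This gives

$$|\mathcal Q_c^{(j)}(f_0)|\le C\lambda^2t\,\max_\Theta\int_{\mathbb R^6}\mathsf w\,\min(t,|\Theta|^{-1}),\qquad\Theta=\pm\Omega(k_1)\pm\Omega(k_2)\pm\Omega(k_3).$$

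If the three signs agree, then $|\Theta|\ge(|p|^2+|q|^2)/2$ and the integral is bounded. Otherwise $\Theta=\pm\Delta$ after a permutation of the $k_i$. By (15) with $\mathsf H=\mathsf w$, the image measure has bounded density, and it has finite mass. The integral is then at most $C\log(2+t)$.

For $\lambda\ge\lambda_0$, both claims follow from (10) and $|d_*|\le C$. ∎

**Proof of (b).** Start from Proposition 4, with $\Psi^{(1)}$ evaluated as in the proof of (a). Lemma 5 replaces each lattice operator at $f_0$ by its continuum version, with error $O(\theta)$. By Lemma 6, the terms $\lambda^j\mathcal Q_c^{(j)}(f_0)$ with $j\ge1$ are $O(\theta)$. This proves the three estimates with $f_0$ in place of $F$ in the operators. Lemma 6 then also gives the version with $TQ(f_0)$.

Finally, the cellwise constant extension of $F_S-f_0$ has the same $L^1$ and $L^\infty$ norms for the measure $(2\pi)^{-3}dp$ as on the lattice. So (12) holds for the continuum operators too, and we may replace $f_0$ by $F$. ∎
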